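# A short proof of the strong Brandt–Thomassé theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Łuczak, Polcyn and Reiher proved that a maximal triangle-free graph has the common-neighbour property $\mathcal D_4$ if and only if it is a blow-up of an Andrásfai or a Vega graph. We give a short self-contained proof. The common neighbours of opposite vertices of any induced hexagon carry a linear order that determines all edges among them. For a suitably chosen hexagon, the twin-free graph consists of these vertices, the hexagon and at most two further vertices.

## 1. Introduction

Graphs are finite, simple and nonempty. A *blow-up* replaces vertices by nonempty independent sets and edges by complete bipartite graphs. A graph has *property $\mathcal D_k$* if, for every $m\in\{1,\dots,k\}$ and every sequence of $3m$ vertices (repetitions allowed), some vertex is adjacent to at least $m+1$ terms of the sequence.

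The *Andrásfai graph* $\Gamma_k$, for $k\ge1$, has vertex set $\mathbb Z_{3k-1}$. Two vertices are adjacent if their difference lies in $\{k,\dots,2k-1\}$. For $k\ge 2$, partition $\Gamma_k$ into the independent sets
$$C_1=\{0,\dots,k-1\},\qquad C_2=\{k,\dots,2k-1\},\qquad C_0=\{2k,\dots,3k-2\}.$$
Add vertices $a_i,b_i$ ($i\in\mathbb Z_3$), join $a_i$ to $b_j$ for $i\ne j$, and join $a_i$ and $b_i$ to all of $C_i$. Then add an edge $xy$, and join $x$ to every $a_i$ and $y$ to every $b_i$. The *Vega graphs* are obtained from this graph by deleting none, one or both of the vertices $y$ and $2k-1$.

**Theorem** (Łuczak, Polcyn and Reiher [9, Theorem 1.2]). *A maximal triangle-free graph has property $\mathcal D_4$ if and only if it is a blow-up of an Andrásfai graph or a Vega graph.*

**Previous work.** Minimum degree greater than $|V(G)|/3$ implies every $\mathcal D_k$, by double counting. Under this stronger hypothesis the classification is due to Chen, Jin and Koh [6] for graphs without a Grötzsch subgraph, and to Brandt and Thomassé [4] in general. Vega graphs were found by Brandt and Pisanski [3]. The case without induced hexagons goes back to Pach [10], Brouwer [5] and Brandt [1]. Gao and He [7] give a recent application of the $\mathcal D_4$ version.

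To my knowledge, the only previous proof of the theorem is the one in [9]. It takes a largest Vega subgraph and uses eleven preliminary statements about Grötzsch subgraphs, a classification of the independent sets of Vega graphs, and their automorphisms, including exceptional ones. It then proves a twin lemma for each type of edge, and an attachment lemma in fourteen claims.

**What is new.** The contribution of this paper is a much shorter proof, which relies on no outside result. The simplification has three sources.

- One ordering lemma (Lemma 1) produces both the Andrásfai graphs and the inner parts of all Vega graphs.
- Property $\mathcal D_4$ is applied to only four fixed configurations. Three are handled by one counting argument (Lemma 3), and the fourth by a short check (Lemma 5).
- We choose a hexagon by a simple rule and determine the neighbourhood of one vertex (Section 5). This replaces the largest Vega subgraph, the classification of its independent sets, and the twin and attachment lemmas. The four kinds of Vega graph are treated together.

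Section 6 also recovers the refinements [9, Theorems 1.3 and 5.1].

**Borrowed ideas.** The exclusion of cubes (Lemma 4(a)) and the count behind Lemma 3 are Brandt's [2], as adapted in [9]. The statement of Lemma 6 corresponds to [9, Lemma 4.3], and that of Lemma 8 to [9, Lemmas 4.4 and 4.10]. We derive both from Lemmas 3–5. The configuration in Lemma 5 is a spanning subgraph of a twelve-vertex graph used in [9]. The hexagon that settles the case $n=7$ in Step 1 comes from the proof of [9, Lemma 4.13].

## 2. An ordering lemma and the Andrásfai case

Vertices with equal neighbourhoods are *twins*. Identifying twins preserves both maximal triangle-freeness and $\mathcal D_k$, and a one-vertex graph fails $\mathcal D_1$. So in Sections 2–5 we let $G$ be a twin-free maximal triangle-free graph with at least two vertices.

Write $u\sim v$ for adjacency and $N(u,v,\dots)$ for the set of common neighbours of $u,v,\dots$. Named vertices need not be distinct. We use without comment that two vertices are nonadjacent if and only if they have a common neighbour. Also,
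$$N(u)\subseteq N(v)\quad\text{implies}\quad u=v. \tag{1}$$
Indeed, if $w\in N(v)\setminus N(u)$, then a vertex of $N(u,w)$ forms a triangle with $v$ and $w$. So $u$ and $v$ are twins.

A *hexagon* consists of vertices $a_i,b_i$ ($i\in\mathbb Z_3$) such that $a_i\sim b_j$ if and only if $i\neq j$. Equivalently, it is a closed walk of length six whose opposite vertices are nonadjacent. In a triangle-free graph this is automatically an induced six-cycle.

Let $L_n$ be the graph on $\{1,\dots,n\}$ in which $j<j'$ are adjacent if $j'-j\equiv1\pmod 3$. The graph $L_{3k-1}$ is the Cayley graph of $\mathbb Z_{3k-1}$ with connection set $\{1,4,\dots,3k-2\}$, as in [5]. Hence $j\mapsto k(j-1)$ is an isomorphism $L_{3k-1}\to\Gamma_k$. It sends the residue class $i$ modulo $3$ to $C_i$, and the last vertex to $2k-1$. Thus **the inner parts $C_0\cup C_1\cup C_2$ of the Vega graphs are exactly the graphs $L_n$ with $n\ge4$ and $3\nmid n$, partitioned by residues modulo $3$.**

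**Lemma 1.** *Let $C_i$ ($i\in\mathbb Z_3$) be disjoint independent sets in $G$ such that*

*(i) nonadjacent vertices from two different sets have a common neighbour in the third;*

*(ii) no two edges between $C_0$ and $C_1$ form an induced matching.*

*Then $C_0\cup C_1\cup C_2$ induces a blow-up of some $L_n$. After a cyclic shift of the indices, the vertices replacing $j$ lie in $C_{j\bmod 3}$.*

We say that the vertices of $C_i$ have *colour* $i$, and that those replacing $j$ have *position* $j$.

*Proof.* We construct a linear order such that
$$\text{for all } i \text{ and all } u\in C_i,\ v\in C_{i+1}:\qquad u\sim v\iff u<v. \tag{2}$$
By (ii), the sets $N(v)\cap C_0$ with $v\in C_1$ are nested. Order $C_0$ so that they are initial segments, and insert each $v\in C_1$ just after its segment. This gives (2) for $i=0$.

Let $w\in C_2$. Since $N(w)$ is independent, all of $N(w)\cap C_1$ precedes all of $N(w)\cap C_0$. Insert $w$ between these two sets. If $v\in C_1$ is not adjacent to $w$, then (i) gives a common neighbour $u\in C_0$, so $w<u<v$. Likewise, if $u\in C_0$ is not adjacent to $w$, a common neighbour $v\in C_1$ gives $u<v<w$. This proves (2).

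If $u\in C_{i+1}$ precedes $v\in C_i$, then $u\not\sim v$, and by (2) a common neighbour in $C_{i+2}$ lies between them. So from one element of the order to the next, the colour stays the same or increases by one. Number the maximal monochromatic intervals $1,\dots,n$. Then (2) is the adjacency rule of $L_n$. ∎

**Lemma 2.** *If $G$ has no hexagon, then $G$ is an Andrásfai graph.*

*Proof.* Any three pairwise nonadjacent vertices have a common neighbour. Otherwise they would form a hexagon with common neighbours of their three pairs.

Choose nonadjacent $p,p'$ with $|N(p,p')|$ minimum. Put $C_0=N(p)$ and $C_1=N(p')\setminus N(p)$, and let $C_2$ consist of all other vertices. Condition (ii) holds, since such a matching would form a hexagon with $p$ and $p'$.

Suppose that $s,t\in C_2$ are adjacent. A common neighbour of $p,p',s$ lies in $N(p,p')\setminus N(p,t)$. By minimality there is $t'\in N(p,t)\setminus N(p')$. Similarly there is $s'\in N(p,s)\setminus N(p')$. Choose $u\in N(p',s',t)$ and $v\in N(p',t',s)$. Then $p\,s'\,u\,p'\,v\,t'$ is a hexagon, a contradiction.

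So $C_2$ is independent, and (i) holds by maximality. By Lemma 1 and twin-freeness, $G\cong L_n$ for some $n\ge2$. If $n\equiv0\pmod3$, the vertices $1$ and $n$ are twins. If $n\equiv1\pmod 3$, they are nonadjacent and have no common neighbour. Hence $n=3k-1$ and $G\cong\Gamma_k$. ∎

## 3. Consequences of $\mathcal D_4$

In Sections 3–5 we assume that $G$ has property $\mathcal D_4$. It is used directly only in Lemmas 3 and 5.

**Lemma 3.** *Let $2\le m\le4$. Suppose that $a_i\sim c_i\sim b_i$ and $a_i\sim b_j$ for all distinct $i,j\in\{1,\dots,m\}$. Then, for some $i$, a vertex of $N(a_i,b_i)$ is adjacent to every $c_j$ with $j\ne i$.*

*Proof.* Some vertex is adjacent to at least $m+1$ of these $3m$ terms, and those terms are pairwise nonadjacent. They include at most one from each edge $b_jc_j$, so they include some $a_i$. Similarly they include some $b_j$, and necessarily $j=i$. This excludes $c_i$ and all other $a$- and $b$-terms. So all $c_j$ with $j\neq i$ are included. ∎

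The case $m=2$ says that **in every hexagon, one of the two triples of alternate vertices has a common neighbour.**

**Lemma 4.**

*(a) There is no cube, that is, no vertices $a_1,\dots,a_4,b_1,\dots,b_4$ with $a_i\sim b_j\iff i\ne j$.*

*(b) A set of vertices has a common neighbour if each of its subsets of size at most three has one.*

*(c) If three vertices have no common neighbour, then the set of all vertices adjacent to two of them has a common neighbour.*

*Proof.* (a) Choose $c_i\in N(a_i,b_i)$. By Lemma 3, after replacing one $c_i$ and renumbering, $c_4$ is adjacent to $c_1,c_2,c_3$. Apply Lemma 3 to the indices $1,2,3$. After renumbering these, some $c_2'\in N(a_2,b_2)$ is adjacent to $c_1$ and $c_3$. Now Lemma 3 gives a vertex adjacent to three vertices of the four-cycle $c_1c_2'c_3c_4$, which creates a triangle.

(b) Suppose that a minimal set $S$ without a common neighbour has four distinct elements $a_1,\dots,a_4$. Common neighbours $b_i$ of the sets $S\setminus\{a_i\}$ complete a cube.

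(c) Call the given vertices $a_0,a_1,a_2$, and take any three vertices, each adjacent to two of them. Either some $a_i$ is adjacent to all three, or they form a hexagon with $a_0,a_1,a_2$. In the second case they also have a common neighbour, because $a_0,a_1,a_2$ have none. Now apply (b). ∎

For the next two lemmas, fix two edges $a_1b_2$ and $a_2b_1$, and put
$$P=N(a_1,b_1),\quad P'=N(a_2,b_2),\qquad Q=N(a_1,a_2),\quad Q'=N(b_1,b_2).$$
This setting has three symmetries. Exchanging the indices swaps only $P$ and $P'$. Exchanging the letters $a,b$ swaps only $Q$ and $Q'$. Exchanging $a_2$ with $b_1$ swaps $(P,P')$ with $(Q,Q')$.

Call $z,z'$ *$P$-linked* if there is a walk $z\,u\,v\,z'$ with one of $u,v$ in $P$ and the other in $P'$. Define *$Q$-linked* in the same way.

**Lemma 5.** *If each of $z,z'$ has a neighbour in $Q$ and a neighbour in $Q'$, then $z,z'$ are not both $P$-linked and $Q$-linked.*

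*Proof.* Otherwise, by symmetry, there are walks $z\,p\,p'\,z'$ and $z\,q\,q'\,z'$ with $p\in P$, $p'\in P'$, $q\in Q$ and $q'\in Q'$. Choose $r\in Q\cap N(z')$ and $r'\in Q'\cap N(z)$. Then
$$(w_0,\dots,w_7)=(r',z,q,q',z',r,a_1,b_2),\qquad (t_0,\dots,t_3)=(b_1,a_2,p',p)$$
are closed walks, and $t_i$ is adjacent to $w_{2i}$ and $w_{2i+3}$, with indices of $w$ modulo $8$.

At most four of these twelve terms are pairwise nonadjacent. This is clear if no $t_i$ is used. If one is used, the available $w$-terms form paths on two and four terms, and contribute at most three. If two opposite $t_i$ are used, the available $w$-terms form two edges, and contribute at most two. This contradicts $\mathcal D_4$. ∎

**Lemma 6.** *Let $p\in P$, $p'\in P'$, $q\in Q$, $q'\in Q'$, with $p\not\sim p'$ and $q\not\sim q'$. Then $N(p,p',q,q')\neq\varnothing$.*

*Proof.* Suppose not. By Lemma 4(b) and symmetry, we may assume $N(p,p',q)=\varnothing$. Choose $z'\in N(q,q')$. Choose $z\in N(p,p')$, adjacent to $q'$ if possible.

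Lemma 4(c), applied to $p,p',q$, gives a common neighbour of $z,a_1,a_2$. So $z$ has a neighbour in $Q$. It also has one in $Q'$: either $z\sim q'$, or $N(p,p',q')=\varnothing$ and the same argument applies.

Apply Lemma 3 to the triples $(a_1,b_1,p)$, $(a_2,b_2,p')$ and $(q',q,z')$. Since $N(p,p',q,q')=\varnothing$, we obtain a vertex of $P\cap N(p',z')$ or of $P'\cap N(p,z')$. So $z,z'$ are $P$-linked. This step used only $z\in N(p,p')$ and $z'\in N(q,q')$, so by symmetry they are also $Q$-linked. This contradicts Lemma 5. ∎

## 4. The core of a hexagon

Let $H$ be a hexagon with vertices $a_i,b_i$ ($i\in\mathbb Z_3$). The vertices with at least two neighbours on $H$ are partitioned into the sets
$$X=N(a_0,a_1,a_2),\qquad Y=N(b_0,b_1,b_2),\qquad C_i=N(a_i,b_i),$$
$$A_i=N(b_{i-1},b_{i+1})\setminus Y,\qquad B_i=N(a_{i-1},a_{i+1})\setminus X.$$
We have $a_i\in A_i$, and replacing $a_i$ by any $a\in A_i$ gives a hexagon $H(a)$. Define $H(b)$ for $b\in B_i$ in the same way.

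By Lemma 3, $X\cup Y\ne\varnothing$. **We label $H$ so that $X\neq\varnothing$, and $x$ denotes any vertex of $X$.** Everything we prove remains valid with the indices permuted. If $Y\ne\varnothing$, it also remains valid with the letters $a,b$ exchanged.

The *core* of $H$ is $C_0\cup C_1\cup C_2$.

**Lemma 7.** *Nonadjacent core vertices of different colours have a common neighbour of the third colour. The core is a blow-up of $L_n$ as in Lemma 1, with $n\ge4$ and $3\nmid n$.*

*Proof.* The first assertion is Lemma 6 with $q=b_0$ and $q'=a_0$. Suppose that $uv,u'v'$ form an induced matching, with $u,u'\in C_0$ and $v,v'\in C_1$. Then $(a_0,b_0,v,v')$ and $(a_1,b_1,u',u)$ form a cube. So Lemma 1 applies, and $n\ge3$ since no $C_i$ is empty.

Suppose that $3\mid n$. Shift the indices as in Lemma 1, and take $c_1\in C_1$ in position $1$ and $c_0\in C_0$ in position $n$. Then $c_1$ has no neighbour in $C_0$, and $c_0$ has none in $C_1$. This contradicts Lemma 3 for the triples $(a_0,b_0,c_0)$ and $(a_1,b_1,c_1)$. ∎

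Call a colour *split* if it occupies more than one position. We record two properties of $L_n$.

**(S)** Vertices $c,c'$ of the same colour, in positions $j<j'$, are joined by a path $c\,u\,v\,c'$ with $u,v$ in positions $j+1,j+2$. Here $u\not\sim c'$ and $v\not\sim c$. So for any $i'\ne i$, colour $i$ is split if and only if two vertices of $C_i$ have different neighbourhoods in $C_{i'}$.

**(U)** If colour $0$ is not split, its position is neither $1$ nor $n$, because $n\geq4$. So some $c_1\in C_1$ and $c_2\in C_2$ are adjacent to all of $C_0$.

**Lemma 8.** *Suppose that colour $0$ is split.*

*(a) $N(b_1,b_2)\subseteq N(x)$.*

*(b) $N(a,b_0)=C_0$ for every $a\in A_0$.*

*(c) Let $c\,c_1c_2\,c'$ be a path with $c,c'\in C_0$, $c_1\in C_1$ and $c_2\in C_2$. Then every vertex of $N(x,c)$ is adjacent to $b_1$, and to one of $c_2,b_2$.*

*Proof.* (a) By (S), a path as in (c) exists. Suppose that $q\in N(b_1,b_2)$ is not adjacent to $x$, and choose $z\in N(q,x)$. Replacing $a_0,b_0$ by $q,x$ gives a hexagon with the same sets $C_1,C_2$. By Lemma 7 for this hexagon, either $z\sim c_1$, or $z$ and $c_1$ have a common neighbour in $C_2$. Put $z'=c'$ in the first case and $z'=c$ in the second.

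In the notation of Lemma 5 we have $P=C_1$ and $P'=C_2$, so $z,z'$ are $P$-linked. They are $Q$-linked by $z\,x\,a_0\,z'$. Moreover, $z$ has the neighbours $x\in Q$ and $q\in Q'$, and $z'$ has the neighbours $b_0\in Q$ and $a_0\in Q'$. This contradicts Lemma 5.

For (b) and (c) we use a rotational symmetry. The *Grötzsch graph* has vertices $o,p_i,s_i$ ($i\in\mathbb Z_5$) and edges $p_ip_{i+1}$, $s_ip_{i\pm1}$ and $os_i$. A labelled copy of it in $G$ is the same thing as a hexagon together with a vertex $x\in X$ and a path as in (c). The correspondence is
$$o=a_0,\qquad(p_0,\dots,p_4)=(b_0,a_1,c_1,c_2,a_2),\qquad(s_0,\dots,s_4)=(x,c,b_2,b_1,c'). \tag{3}$$
So (a) says that $N(s_2,s_3)\subseteq N(s_0)$ in every copy. Rotating the labels gives
$$N(s_i,s_{i+1})\subseteq N(s_{i+3})\qquad\text{for all } i. \tag{4}$$

(b) Let $a\in A_0$. For any path as in (c), the cases $i=1,3$ of (4) show that $a\sim c$ if and only if $a\sim c'$. By (S), $a$ is therefore adjacent to all or none of $C_0$.

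If it is adjacent to all, then colour $0$ is split in $H(a)$, and $x\sim a$ by (a). The same argument in $H(a)$ shows that $a_0$ is adjacent to all of $N(a,b_0)$. Hence $N(a,b_0)=C_0$.

If it is adjacent to none, apply Lemma 4(c) to $a,a_0,b_0$. We obtain a vertex $t$ adjacent to $b_1$, to $b_2$, and to all of the disjoint nonempty sets $C_0$ and $N(a,b_0)$. Then $t\in A_0$ and $N(t,b_0)\supsetneq C_0$, contrary to the previous paragraph.

(c) The first assertion is (4) with $i=0$. By (b), $N(s_2,s_3)\subseteq N(p_0)\cup N(s_4)$ in every copy. Rotating gives $N(s_0,s_1)\subseteq N(p_3)\cup N(s_2)$, which is the second assertion. ∎

## 5. The Vega case

By Lemma 2 we may assume that $G$ has a hexagon. We show that $G$ is a Vega graph.

Call a hexagon *large* if all three colours are split. By Lemma 7, a large hexagon has $n\ge7$, and any other has $n\le5$. Call a hexagon *two-sided* if both $X$ and $Y$ are nonempty. The *good* hexagons are

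- the large ones, if there are any;
- otherwise the two-sided ones, if there are any;
- otherwise all hexagons.

Steps 1–6 hold for every good hexagon $H$. Their aim is to show that $N(x)\subseteq\{a_0,a_1,a_2\}\cup Y$.

Any path $c_1c_0c_2$ with $c_i\in C_i$ gives two further hexagons:

| hexagon | colour classes of its core |
|---|---|
| $H'=a_1\,c_1\,b_1\,a_2\,c_2\,b_2$ | $N(a_1,a_2),\ N(c_1,c_2),\ N(b_1,b_2)$ |
| $H''=x\,a_1\,c_1\,c_0\,c_2\,a_2$ | $N(x,c_0),\ N(a_1,c_2),\ N(c_1,a_2)$ |

**Step 1.** *No neighbour of $x$ is adjacent to core vertices of two different colours.*

*Proof.* Suppose that $q$ is such a neighbour.

First let $H$ not be large, so that no hexagon is large. Say $q$ is adjacent to $c_1\in C_1$ and $c_2\in C_2$. By Lemma 7 these have a common neighbour $c_0\in C_0$. The vertices $q$ and $b_0$ show that $H''$ is two-sided. As $H$ is good, it is two-sided too, so there is $y\in Y$.

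The three colour classes of $H'$ contain the pairs $\{x,b_0\}$, $\{q,c_0\}$ and $\{y,a_0\}$. The vertices $a_0$, $x$ and $b_0$ of its core, respectively, are adjacent to just one member of these pairs. So $H'$ is large, a contradiction.

Now let $H$ be large. Shift the indices as in Lemma 1, and read subscripts of $a$ and $b$ modulo $3$. Choose a vertex $v_\ell$ in each position $\ell$, so that $q$ is adjacent to $v_j$ and $v_k$ of different colours, with $j<k$. Since $v_j\not\sim v_k$, we have $k\equiv j+2\pmod3$. Also $q\not\sim b_j$ and $q\not\sim b_k$.

If $j\ge4$, then Lemma 8(c) for the path $v_jv_{j-1}v_{j-2}v_{j-3}$ gives $q\sim b_{j-1}=b_k$. If $k\le n-3$, the path $v_kv_{k+1}v_{k+2}v_{k+3}$ gives $q\sim b_{k+1}=b_j$. Hence, for every such $q$, $j$ and $k$,
$$j\le3\qquad\text{and}\qquad k\ge n-2. \tag{5}$$
Since $q\not\sim b_k=b_{j+2}$, Lemma 8(c) for the path $v_jv_{j+1}v_{j+2}v_{j+3}$ gives $q\sim v_{j+2}$. So we may take $k=j+2$. As $n\ge7$, (5) forces $n=7$, $j=3$ and $k=5$.

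Consider the hexagon $x\,q\,v_3\,v_2\,b_2\,a_1$. Its core contains the nonadjacent vertices $v_5\in N(q,b_2)$ and $v_7\in N(v_3,a_1)$. By Lemma 7 they have a common neighbour in $N(x,v_2)$. This neighbour of $x$ violates (5), with $(j,k)=(5,7)$. ∎

**Step 2.** *If $a\in A_0$, then $a$ is adjacent to all of $X$, the hexagon $H(a)$ is good, and $N(a,b_0)=C_0$.*

*Proof.* We first show that $X\cup C_0\subseteq N(a)$. If colour $0$ is split, this follows from Lemma 8.

Otherwise no hexagon is large. Form $H'$ with $c_1,c_2$ from (U). Its core has at most five positions, so nonadjacent vertices of different colours are exactly two positions apart. In this core, $a$ and $a_0$ have the same colour, and both are nonadjacent to $b_0$, which has another colour. So $a$ and $a_0$ have the same position. The set $X\cup C_0$ lies in this core and in $N(a_0)$, and hence in $N(a)$.

Thus none of the sets $X,Y,C_0,C_1,C_2$ loses a vertex when we pass to $H(a)$. So $H(a)$ is good. Applying the inclusion just proved to $H(a)$ and $a_0$ gives $N(a,b_0)\subseteq N(a_0)$. Hence $N(a,b_0)=C_0$. ∎

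**Step 3.** *If $t$ is adjacent to $x$ and to all of $C_0$, then $t$ is adjacent to all of $B_1\cup B_2$. In particular, $t\in A_0$.*

*Proof.* By symmetry it suffices to treat $b\in B_1$. Passing to $H(b)$ changes none of $X,C_0,C_2$. By (S), it does not affect whether colour $0$ is split. If colour $0$ is split, then Lemma 8(c) in $H(b)$ gives $t\sim b$.

Otherwise $H$ is not large. If $Y\neq\varnothing$, then $H(b)$ is good by Step 2 with the letters exchanged. If $Y=\varnothing$, then all hexagons are good. In either case we may pass to $H(b)$ and assume $b=b_1$.

Take a path $c_1c_0c_2$ from (U). The core of $H''$ contains $t\in N(x,c_0)$ and $b_1\in N(c_1,a_2)$. If $t\not\sim b_1$, then by Lemma 7 they have a common neighbour in $N(a_1,c_2)$. That vertex lies in $C_1$. So $t$ has neighbours in both $C_0$ and $C_1$, contrary to Step 1. ∎

**Step 4.** *$N(x)\subseteq A_0\cup A_1\cup A_2\cup Y$.*

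*Proof.* Let $q\sim x$. We must show that $q$ misses at most one $b_i$. By Step 1 it suffices to show that if $q\not\sim b_i$, then $q$ has a neighbour in $C_i$.

Suppose that $q\not\sim b_0$ and $N(q,a_0,b_0)=\varnothing$. Choose $z\in N(q,b_0)$. Lemma 4(c) gives a vertex $t$ adjacent to $x$, to $z$ and to all of $C_0$. By Step 3, $t\in A_0$. By Step 2, $z\in N(t,b_0)=C_0$. So $z\in N(q,a_0,b_0)$, a contradiction. ∎

**Step 5.** *Every neighbour $q$ of $a_0$ has a neighbour in $\{b_0\}\cup A_1\cup A_2$.*

*Proof.* Suppose that $q\not\sim b_0$, and choose $z\in N(q,b_0)$. Then $z\not\sim a_0$, so $z\notin C_0$. By Step 2, $z$ has no neighbour in $A_0$. It has none in $A_1\cup A_2\cup Y$ either, since this set lies in $N(b_0)$. By Step 4, $z$ and $x$ have no common neighbour, so $z\sim x$.

As $z\sim b_0$, Step 4 gives $z\in A_1\cup A_2\cup Y$. We are done unless $z\in Y$. In that case Step 4 with the letters exchanged shows that $q$ is adjacent to at least two of the $a_i$, and hence to $a_1$ or $a_2$. ∎

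**Step 6.** *$A_i=\{a_i\}$ for each $i$.*

*Proof.* Let $a\in A_0$ and $q\sim a_0$. By (1) it suffices to show that $q\sim a$. If $q\sim b_0$, this follows from Step 2.

Otherwise, by Step 5 and symmetry, $q$ has a neighbour in $A_1$. Replacing $a_1$ by that neighbour leaves $A_0$ unchanged and keeps the hexagon good, by Step 2. So we may assume $q\sim a_1$, and then $q\in X\cup B_2$. By Step 2, $a$ is adjacent to all of $X\cup C_0$. By Step 3, it is then adjacent to all of $B_2$. Hence $q\sim a$. ∎

**Conclusion.** Every vertex is adjacent to $x$ or to a neighbour of $x$. By Steps 4 and 6, it is thus adjacent to a vertex of $X\cup Y$ or to some $a_i$. In the first case it has at least two neighbours on $H$ by Step 4, with the letters exchanged if necessary. In the second case the same holds by Steps 5 and 6. Hence the sets $A_i,B_i,C_i,X,Y$ partition $V(G)$.

Let $b\in B_0$. Its neighbours are nonadjacent to $a_1$ and $a_2$, and are different from $a_0$. So
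$$N(b)\subseteq\{a_1,a_2\}\cup C_0\cup Y\subseteq N(b_0),$$
and $b=b_0$ by (1). Thus $B_i=\{b_i\}$ for each $i$.

All edges between $X$ and $Y$ are present, since a missing one would give a cube with $H$. By Step 4, every vertex of $X$ therefore has neighbourhood $\{a_0,a_1,a_2\}\cup Y$, and every vertex of $Y$ has neighbourhood $\{b_0,b_1,b_2\}\cup X$. As $G$ is twin-free, $|X|=1$ and $|Y|\le1$.

Finally, the only neighbours of a vertex of $C_i$ outside the core are $a_i$ and $b_i$. So core vertices in the same position are twins, and the core is $L_n$ itself. By Lemma 7, $n\ge4$ and $3\nmid n$. Hence $G$ is a Vega graph. This proves the "only if" part of the theorem. ∎

## 6. The converse and two refinements

**The converse.** It is known that Andrásfai and Vega graphs have every property $\mathcal D_k$, because they have regular blow-ups of degree greater than a third of their order [3, 8]. For completeness we give a direct argument, using neighbourhood counts of the kind found in [8]. The property then passes to blow-ups.

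Suppose that no vertex is adjacent to more than $m$ terms of some sequence of $3m$ vertices. In the $k$-regular graph $\Gamma_k$, double counting gives $3mk\le m(3k-1)$, which is false.

Now take a Vega graph with inner part $L_n$. If $T$ is a set of $3t$ vertices and every term has at least $t$ neighbours in $T$, then by double counting no term has more than $t$. We use this repeatedly to exclude vertices from the sequence.

1. Every vertex has at least two neighbours on the hexagon, and $x$ and $y$ have three. This excludes $x$ and $y$.
2. For $1<j<n$, every remaining vertex has a neighbour in $\{j-1,j,j+1\}$, and $j$ has two. This excludes $2,\dots,n-1$.
3. Since $3\nmid n$, every remaining vertex has at least two neighbours in $\{a_1,b_1,a_2,b_2,1,2\}$. The vertex $1$ has three and is excluded. The set $\{a_{n-1},b_{n-1},a_n,b_n,n-1,n\}$ then excludes $n$ in the same way.

So all terms lie on the hexagon. Each is adjacent to two entries of the list $a_0,a_1,a_2,x,x$. This gives $6m\le5m$, a contradiction. The theorem is proved. ∎

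**Grötzsch subgraphs** ([9, Theorem 1.3]). *A maximal triangle-free graph with $\mathcal D_3$ and no Grötzsch subgraph is a blow-up of an Andrásfai graph. One with $\mathcal D_4$ and a Grötzsch subgraph is a blow-up of a Vega graph.*

The second statement follows from the theorem, since Andrásfai graphs are three-colourable and the Grötzsch graph is not.

For the first, note that Lemma 3 for $m\le3$ needs only $\mathcal D_3$. Suppose that there is a hexagon, labelled so that $X\ne\varnothing$. The case $m=3$ gives a path in its core with one vertex of each colour. The case $m=2$, applied to the two ends, extends it to a path as in Lemma 8(c), up to a permutation of the colours. By (3) this gives a Grötzsch subgraph. So there is no hexagon, and Lemma 2 applies.

**A weaker hypothesis** ([9, Theorem 5.1]). The sequences of $3m$ vertices in Lemmas 3 and 5 have no $m+2$ pairwise nonadjacent terms, as the proofs of those lemmas show. So for graphs with at least two vertices, the theorem remains true when the condition in $\mathcal D_4$ is imposed only on such sequences. This is property $\mathcal Q_4$ of [9].

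## References

[1] S. Brandt, On the structure of dense triangle-free graphs, *Combin. Probab. Comput.* 8 (1999), 237–245.

[2] S. Brandt, A 4-colour problem for dense triangle-free graphs, *Discrete Math.* 251 (2002), 33–46.

[3] S. Brandt and T. Pisanski, Another infinite sequence of dense triangle-free graphs, *Electron. J. Combin.* 5 (1998), R43.

[4] S. Brandt and S. Thomassé, Dense triangle-free graphs are four-colorable: a solution to the Erdős–Simonovits problem, manuscript.

[5] A. E. Brouwer, Finite graphs in which the point neighbourhoods are the maximal independent sets, CWI, Amsterdam, 1995.

[6] C. C. Chen, G. P. Jin and K. M. Koh, Triangle-free graphs with large degree, *Combin. Probab. Comput.* 6 (1997), 381–396.

[7] G. Gao and J. He, Sparse approximate chromatic profiles of triangle-free graphs, arXiv:2609.27152.

[8] T. Łuczak, J. Polcyn and C. Reiher, Andrásfai and Vega graphs in Ramsey–Turán theory, arXiv:2002.01498.

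[9] T. Łuczak, J. Polcyn and C. Reiher, Strong Brandt–Thomassé theorems, arXiv:2406.10745. Statement numbers refer to the June 2024 version.

[10] J. Pach, Graphs whose every independent set has a common neighbour, *Discrete Math.* 37 (1981), 217–228.
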